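\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Sums of two $S$-units for almost all sets $S$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11D61, Secondary 11J86, 11D45}

\begin{abstract}
Bennett and Billerey found all perfect powers that are sums of two $S$-units when $S=\{3,5,7\}$. We prove that their list of $56$ primitive solutions is also the complete list for almost every set $S\supset\{3,5,7\}$ of any prescribed cardinality. More generally, for any finite set of primes $S_0$, only $O(X^{k-1/2+\eps})$ sets of $k$ primes up to $X$ produce a new primitive solution of $x+y=z^n$, with any $n\ge2$, when adjoined to $S_0$. The exponent $k-1/2$ is best possible for every $k\ge2$. The proof rests on two gap principles, which compare solutions belonging to different sets $S$.
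\end{abstract}

\maketitle

\section{Introduction}

Given a set $S$ of primes, call a nonzero integer an \emph{$S$-unit} if all its prime factors lie in $S$. We are concerned with the equation
\begin{equation}\label{enn}
x+y=z^n
\end{equation}
in $S$-units $x,y$ and integers $z\ne0$, $n\ge2$. Since a solution can be multiplied through by the $n$th power of an $S$-unit, it is enough to consider \emph{primitive} solutions, those for which $\gcd(x,y)$ is $n$th-power free.

For finite $S$, the theory of logarithmic forms determines these solutions in principle; see \cite[Chapter 9]{ShTi}, and \cite{BiLu} for number fields. Finding them in practice is much harder. De Weger \cite{Weg} treated $n=2$ for $S=\{2,3,5,7\}$, and von K\"anel and Matschke \cite{KM} found the coprime solutions with $n\in\{2,3\}$ for further sets. Bennett and Billerey \cite{BB} were the first to handle all exponents for a set of more than one prime. They solved \eqref{enn} for $S=\{2,3\}$ and, in their main theorem, for $S=\{3,5,7\}$, where there are $56$ primitive pairs with $x>|y|$. Neighbouring equations have since been solved for small primes, for instance in \cite{BS} and \cite{Bro}. All this work depends on computations specific to the primes involved. We know of no infinite family of sets with $|S|\ge2$ for which \eqref{enn} has been solved for all $n$.

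We shall extend the theorem of Bennett and Billerey to almost all sets containing $\{3,5,7\}$, of any given size. Let $S_0$ be a finite set of primes. Say that a set $T$ of primes, disjoint from $S_0$, is \emph{exceptional} if \eqref{enn} has a primitive solution for $S_0\cup T$ that is not already a solution for $S_0$. Write $E_k(X)$ for the number of exceptional sets consisting of $k$ primes not exceeding $X$.

\begin{theorem}\label{thm:count}
For every finite set of primes $S_0$, every $k\ge1$ and every $\eps>0$,
\[
E_k(X)\ll_{S_0,k,\eps}X^{k-1/2+\eps},
\]
with an effective implied constant. If $k\ge2$, then also $E_k(X)\gg_{S_0,k} X^{k-1/2}(\log X)^{-k}$ for large $X$, so that $E_k(X)=X^{k-1/2+o(1)}$.
\end{theorem}

Thus the proportion of exceptional sets is at most $X^{-1/2+o(1)}$. For $S_0=\{3,5,7\}$ we obtain the complete solution of \eqref{enn} for all the other sets $S_0\cup T$ (Theorem \ref{thm:main}), and also for some infinite sets of primes (Corollary \ref{cor:inf}). When $k=1$, the exponent $1/2$ is best possible under the Hardy--Littlewood conjecture on primes of the form $z^2+1$. Our argument counts the exceptional sets without identifying them. It therefore does not settle any particular set named in advance, such as $\{2,3,5,7\}$.

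If the exponents in $x$ and $y$ were known to be at most $X^{\eps}$, the upper bound would follow from the large sieve. The $abc$ conjecture would supply this. (Proofs of that conjecture have been announced, for example in \cite{Zho}; nothing here depends on them.) The subexponential $abc$ bounds of Zhang \cite{Zha} and Pasten \cite{Pas} do not apply directly, because the radical of $z$ is uncontrolled, and the standard bounds for superelliptic equations allow exponents as large as $X^{O(n^3)}$. Shparlinski and Stewart \cite{SS}, who introduced the problem of counting the sets $S$ for which a unit equation $au+bv=cw$ is solvable, met a similar obstacle. They dealt with it by assuming either the $abc$ conjecture or that $v\le u^\delta$ with $\delta<1$.

Rather than exclude large solutions, we show that few sets $S$ can possess one. The idea is that many such solutions, belonging to different primes, would contain a cluster with nearly equal exponents, and that quotients within a cluster approximate $1$ too well.

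The paper is arranged in the following way. After fixing notation in Section \ref{s:not}, we bound $n$ and the height of a solution in Section \ref{s:fin}; the bound for $n$ adapts Pasten's argument \cite{Pas}, which builds on that of Zhang. Section \ref{s:back} contains an estimate for two logarithms and a determinant estimate. Sections \ref{s:x} and \ref{s:w} prove the two gap principles, according to the position of the new prime in the equation. In Section \ref{s:gen} we complete the proof of Theorem \ref{thm:count} and apply it to $\{3,5,7\}$.

\section{Notation}\label{s:not}

We write $h$ for the absolute logarithmic Weil height. For a place $v$ of a number field, $|\cdot|_v$ is the corresponding absolute value that extends a standard absolute value of $\Q$.

Fix $S_0$ and $k$, and put $s=|S_0|+k$. Fix $0<\eps<1/10$, put $\kappa=\eps/(s+1)$, and let $\eta>0$ be sufficiently small in terms of $s$ and $\eps$. We always take $X$ sufficiently large in terms of $S_0,k,\eps,\eta$. Implied constants may depend on these four quantities, except that the constant in an exponent $O(\eta)$ depends only on $s$. Until the end of Section \ref{s:w}, $S$ denotes a set of $s$ primes not exceeding $X$.

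As in \cite{BB}, we remove the common factor of $x$ and $y$ and work with
\begin{equation}\label{red}
x+y=wz^n.
\end{equation}
By a \emph{reduced solution} for $S$ we mean a solution of \eqref{red} in which $x,y,w$ are pairwise coprime $S$-units, $w$ is $n$th-power free, $z\ge1$, $n\ge2$, and either $z\ge2$ or $n=2$. Its height is
\[
L=h(x/y)=\log\max\{|x|,|y|\}.
\]

\begin{lemma}\label{lem:red}
If $T$ is exceptional, there is a reduced solution for $S_0\cup T$ in which $xyw$ is divisible by a prime of $T$.
\end{lemma}

\begin{proof}
Take a primitive solution of \eqref{enn} with $p\mid xy$ for some $p\in T$. Let $g=\gcd(x,y)$, and let $R$ be the product of the primes dividing $g$. Then
\[
x/g+y/g=\pm(R^n/g)(|z|/R)^n,
\]
and $R^n/g$ is an $n$th-power free integer with the same prime factors as $g$. This is a solution of the required kind, unless $|z|=R$. In that case we have three coprime $S$-units with sum zero, one of which is divisible by $p$. Call that one $x$, call another $y$, and write $x+y$ as a squarefree number times a square.
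\end{proof}

\section{Bounds for the exponent and the height}\label{s:fin}

The classical $p$-adic estimates bound $n$ by about $X$, which is too weak for our purposes. We use instead two lemmas of Pasten. Both have short elementary proofs, and the implied constants in both are absolute.

\begin{lemma}[{\cite[Lemma 3.1]{Pas}}]\label{lem:P1}
Let $m\ge2$, let $q$ be prime, and let $v_0,\dots,v_{m-1}$ be integers with $v_i\equiv i\pmod m$ and $|v_i|\le mq/2$. Put
\[
\mathcal V=\Big\{(a,\mathbf b)\in\Z\times\Z_{\ge0}^m:\ \sum b_i\le(m+2)q,\quad 0\le mqa+\sum v_ib_i<(m+2)q\Big\}
\]
and $\mathcal V^+=\mathcal V\cup(\mathcal V+(1,\mathbf 0))$. Let $Q\ge2$ be an integer, and let $\xi\ne1,\alpha_0,\dots,\alpha_{m-1}$ be rational numbers with numerators and denominators prime to $Q$, with $\xi\equiv1\pmod{Q^q}$. Suppose that $t>0$ and that $\rho_*,\rho_0,\dots,\rho_{m-1}\le e^t$ are positive integers prime to $Q$ with $\rho_i\alpha_i\equiv\rho_*\pmod Q$. If $\mathcal H$ is the logarithmic height of the projective point $(\xi^a\prod\alpha_i^{b_i})_{(a,\mathbf b)\in\mathcal V^+}$, then
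\[
\frac{\log Q-t}{2}\le\frac{\mathcal H}{(m+1)q}+\frac t{m+1}+O(m2^m).
\]
\end{lemma}

\begin{lemma}[{\cite[Lemma 4.1]{Pas}}]\label{lem:P2}
Let $\mathcal J$ be a nonempty set of residue classes modulo $n$, and let $0<\delta<1/4$. For all but $O(n\delta^{-3}/|\mathcal J|)$ classes $r$ modulo $n$, every arc of radius $\delta$ in $\R/\Z$ contains a point $rj/n$ with $j\in\mathcal J$.
\end{lemma}

The next proof follows \cite[Section 5]{Pas}. The change is that we take fractional powers with denominator $n$, so that $z$ causes no rounding error.

\begin{proposition}\label{prop:n}
Every reduced solution has $n\le X^\eta$.
\end{proposition}

\begin{proof}
Suppose that $n>X^\eta$. Then $z\ge2$ and $L\ge(n-1)\log2$. We may assume that $|y|\ge|x|$, so that some $\ell\in S$ satisfies $\ord_\ell(y)\log\ell\ge L/s$. Let $Q$ be the least power of $\ell$ with $Q\ge X$, and let $d$ be the largest integer with $Q^d\mid y$. Since $Q<X^2$,
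\begin{equation}\label{dlow}
d\ge\frac L{4s\log X}\gg\frac n{\log n}.
\end{equation}
Put $\xi=wz^n/x=1+y/x$, and fix an integer $m>1000s/\eta$. With $e_p=\ord_p(w/x)$, define
\[
\alpha(j)=z^j\prod_{p\in S}p^{\lfloor je_p/n\rfloor}.
\]
These numbers are units at $\ell$, because $y$ is prime to $xwz$.

Let $M=QX^{-\eta/2}$. Consider the pairs of integers $(j,\rho)$ with $1\le j\le n/4$, $1\le\rho\le M$ and $\ell\nmid\rho$. Sort them by the residue of $\rho\alpha(j)$ modulo $Q$ and by the integers $\lfloor m\{je_p/n\}\rfloor$ for $p\in S$. There are at most $m^sQ$ classes, so one class contains $\gg nX^{-\eta/2}\ge n^{1/2}$ pairs. Their first coordinates are distinct, since $M<Q$; let $\mathcal J$ be the set of these.

Apply Lemma \ref{lem:P2} with $\delta=1/(4m)$. Its conclusion fails for only $O(n^{1/2})$ classes modulo $n$, and we claim that some prime $q\in(d/2,d]$ avoids them. If $d\le n^2$, these classes contain $O(dn^{-1/2}\log n)$ positive integers up to $d$, by \eqref{dlow}, while the interval contains $\gg d/\log n$ primes. If $d>n^2$, the Brun--Titchmarsh inequality shows that they contain $O(n^{1/2}d/(\varphi(n)\log d))$ of the $\gg d/\log d$ primes in the interval. This proves the claim.

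Fix a pair $(j_*,\rho_*)$ in our class. For $0\le i<m$ we can now choose a pair $(j_i,\rho_i)$ in the class and an integer $v_i\equiv i\pmod m$ such that $\lambda_i=(j_i-j_*)/n$ satisfies
\[
\Big|\lambda_i-\frac{v_i}{mq}\Big|\le\frac1{4mq}.
\]
As $|\lambda_i|\le1/4$, we have $|v_i|\le mq/2$. Lemma \ref{lem:P1} therefore applies with $\alpha_i=\alpha(j_i)/\alpha(j_*)$ and $t=\log M$.

It remains to estimate $\mathcal H$. For each prime $p$ we have $\ord_p\alpha_i=\lambda_i\ord_p\xi+\delta_{ip}$, where $|\delta_{ip}|\le1/m$, and $\delta_{ip}=0$ if $p\notin S$. On $\mathcal V^+$,
\[
\Big|a+\sum\lambda_ib_i\Big|\le 2+\frac2m+\frac{m+2}{4m}\le4 .
\]
Hence $|\ord_p(\xi^a\prod\alpha_i^{b_i})|$ is at most $4|\ord_p\xi|$, plus $(m+2)q/m$ if $p\in S$. Since $\sum_p|\ord_p\xi|\log p\le3L$, clearing denominators gives
\[
\mathcal H\le24L+\frac{2s(m+2)q}{m}\log X.
\]
Using $q>d/2$, \eqref{dlow} and $t\le2\log X$, we obtain from Lemma \ref{lem:P1} that
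\[
\frac\eta4\log X\le\frac{200s}m\log X+O(m2^m).
\]
This is false for large $X$.
\end{proof}

\begin{proposition}\label{prop:L}
Every reduced solution has $L\le\exp(X^{4\eta})$.
\end{proposition}

\begin{proof}
We use the following case of \cite[Theorems 2.1 and 2.2]{BEG}. Let $f\in\Z[U]$ be a cubic without multiple roots, let $b$ be a nonzero integer, and suppose that $b$ and the coefficients of $f$ are at most $e^{\hat h}$ in absolute value. If $f(u)=bu_1^n$ with $n\ge2$ and $u,u_1\in\Z[1/p:p\in S]$, then
\[
h(u)\le\exp\big(O_s(n^3+n^2\log X+n^2\hat h)\big).
\]
Write $x/y=x_0u^3$ and $w/y=bu_2^n$, where $x_0$ is a cubefree $S$-unit, $b$ is an $n$th-power free $S$-unit, and $u,u_2\in\Q$. Then $x_0u^3+1=b(u_2z)^n$, and we may take $\hat h=sn\log X$. As $L\le3h(u)+2s\log X$, we get $L\le\exp(O(n^3\log X))$. Now apply Proposition \ref{prop:n}.
\end{proof}

This bound is weak, but we only need that $L$ lies in one of $X^{O(\eta)}$ dyadic intervals.

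\section{Background on logarithmic forms and determinants}\label{s:back}

\subsection{Two logarithms}
The point of the next lemma is that, for principal units, the bound contains no power of the prime $\ell$.

\begin{lemma}\label{lem:two}
Let $K$ be a number field of degree $d$, let $\alpha,\rho\in K^\times$, and let $a\ge1$ be an integer with $\alpha^a\rho\ne1$. Let $v$ be a place of $K$ that is archimedean or lies above a prime $\ell\le X$. In the second case, assume that $\alpha,\rho\in1+\ell^2\mathcal O_v$, and that either $\alpha,\rho$ are multiplicatively independent or $\rho$ is a root of unity. Then
\[
-\log|\alpha^a\rho-1|_v\le Cd^9(\log aX)^2\,(h(\alpha)+\log X)(h(\rho)+\log X),
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
For archimedean $v$, this is a weak form of Matveev's theorem \cite{Mat}, as stated in \cite[Proposition 3.10]{BEG}. Let $v\mid\ell$. If $\alpha,\rho$ are multiplicatively independent and their $g$th powers are principal units at $v$, then Bugeaud and Laurent \cite[Th\'eor\`eme 3]{BuLa} bound the left side by an absolute constant times
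\[
gd^4(\log a\ell)^2\max\{h(\alpha),\log\ell\}\max\{h(\rho),\log\ell\}.
\]
Here $g=1$. Finally, a root of unity in $1+\ell^2\mathcal O_v$ equals $1$, and in that case Liouville's inequality gives $|\alpha^a-1|_v=|a|_v|\alpha-1|_v\ge a^{-1}(2e^{h(\alpha)})^{-d}$.
\end{proof}

\subsection{A determinant estimate}
The following lemma concerns several integer points $(b_i,Z_i)$ that lie very near one curve $b^cZ^n=\text{constant}$, and moderately near one another. That approximations to roots of numbers close to $1$ can be controlled effectively is a classical idea; compare \cite{BM}. Our proof combines the determinant method of Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB} with derivatives along the curve, and with a Wronskian zero estimate like that of \cite{LMN}. We write $\Z_Q=\prod_{\ell\mid Q}\Z_\ell$.

\begin{lemma}\label{lem:det}
Let $m,n,c,r,N,Q$ be positive integers with $c<n$, $2m\le r$, $N\le5r$ and $Q\ge6mn$. Put $J=(m+1)^2$. For $1\le i\le J$, let $b_i\le Q^\beta$ and $Z_i\le Q^{\beta r}$ be positive integers, such that the $b_i$ are distinct and so are the $b_i^cZ_i^n$. Suppose that
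\[
b_i=b_1t_i^n,\qquad Z_i=Z_1t_i^{-c}\xi_i,\qquad\text{with } t_i\in1+Q\Z_Q,\ \ \xi_i\in1+Q^N\Z_Q.
\]
Then $\sqrt{N/r}\le\beta+12/m$.
\end{lemma}

\begin{proof}
We form an integer matrix. Its columns are indexed by the $D=rm(m+1)/2$ pairs $(\lambda,\mu)$ with $0\le\mu<m$ and $0\le\lambda<(m-\mu)r$. Its rows are indexed by the pairs $(i,\sigma)$ with $1\le i\le J$ and $0\le\sigma<r$. The entries are
\[
\binom M\sigma b_i^\lambda Z_i^\mu,\qquad\text{where }M=n\lambda-c\mu.
\]

\emph{The matrix has rank $D$.} Suppose that $(a_{\lambda\mu})$ is a nontrivial real relation among the columns, and put $\phi_\mu(t)=\sum_\lambda a_{\lambda\mu}t^{n\lambda-c\mu}$. Let $\theta_i=b_i^{1/n}$ and $\omega_i=Z_i\theta_i^c$, as positive real numbers. Then $b_i^\lambda Z_i^\mu=\theta_i^M\omega_i^\mu$, so the relation says that $F_i=\sum_\mu\omega_i^\mu\phi_\mu$ vanishes to order at least $r$ at $\theta_i$. The $\omega_i$ are distinct, so fewer than $m$ of the $F_i$ vanish identically.

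Choose among the $\phi_\mu$ a basis of their span, and take its Wronskian with respect to $t\,d/dt$. This is a power of $t$ times $P(t^n)$, where $P$ is a nonzero polynomial of degree less than $\sum_\mu(m-\mu)r=D$. If $F_i\ne0$, we can exchange one member of the basis for $F_i$, and so $P$ vanishes to order at least $r-m\ge r/2$ at $b_i$. Hence $(J-m)r/2<D$, which is false.

We may therefore choose a nonzero $D\times D$ minor $\Delta$.

\emph{The size of $\Delta$.} Since $|M|\le mnr$, we have
\[
\Big|\binom M\sigma\Big|\le(mn+1)^\sigma\frac{r^\sigma}{\sigma!}\le\big(e(mn+1)\big)^r\le Q^r.
\]
Also $D\le r^3\le Q^r$, and summing over the columns gives
\[
\sum(\lambda+r\mu)\le\frac{r^2}2\sum_{\mu<m}(m^2-\mu^2)\le\frac23Dmr.
\]
Therefore
\begin{equation}\label{up}
\frac{\log|\Delta|}{\log Q}\le D\Big(\frac23\beta mr+2r\Big).
\end{equation}

\emph{The divisibility of $\Delta$.} In $\Z_Q$, the entry in row $(i,\sigma)$ equals
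\[
b_1^\lambda Z_1^\mu\binom M\sigma t_i^M\xi_i^\mu
=\sum_{\tau\ge\sigma,\ \nu\ge0}\binom\tau\sigma t_i^\sigma(t_i-1)^{\tau-\sigma}(\xi_i-1)^\nu\cdot b_1^\lambda Z_1^\mu\binom M\tau\binom\mu\nu .
\]
Thus every row is a convergent combination of the same integer vectors
\[
\mathbf f_{\tau\nu}=\Big(b_1^\lambda Z_1^\mu\binom M\tau\binom\mu\nu\Big)_{\lambda,\mu},
\]
and in row $(i,\sigma)$ the coefficient of $\mathbf f_{\tau\nu}$ is zero or divisible by $Q^{\tau-\sigma+N\nu}$. Expand $\Delta$ by multilinearity. Only terms involving $D$ distinct pairs $(\tau,\nu)$ survive.

Attach to each pair the square $[\tau,\tau+1]\times[\nu,\nu+1]$. On it, the linear function $u_1+Nu_2$ has mean at most $\tau+N\nu+N$. Among regions of area $D$ in the positive quadrant, the integral of this function is least on the triangle $u_1+Nu_2\le\sqrt{2ND}$. Hence
\[
\sum(\tau+N\nu)\ge D\Big(\frac23\sqrt{2ND}-N\Big)\ge D\Big(\frac23m\sqrt{Nr}-N\Big).
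\]
As $\sigma<r$ and $\Delta\ne0$, it follows that
\[
\frac{\log|\Delta|}{\log Q}\ge D\Big(\frac23m\sqrt{Nr}-N-r\Big).
\]
Comparing this with \eqref{up}, and using $N\le5r$, completes the proof.
\end{proof}

\section{The case $p\mid xy$}\label{s:x}

In this section and the next, we fix a set $S'$ of $s-1$ primes not exceeding $X$, and take $S=S'\cup\{p\}$, where $p\notin S'$ varies. We may discard the primes $p\le X^{1/2}$. For each remaining prime under consideration, we select one reduced solution of the relevant kind.

\begin{proposition}\label{prop:x}
Uniformly in $S'$, there are $O(X^{1/2+2\eps})$ primes $p\le X$ for which there is a reduced solution for $S'\cup\{p\}$ with $p\mid xy$.
\end{proposition}

By symmetry we may suppose that $x=x_0p^a$, where $a\ge1$ and $x_0,y,w$ are $S'$-units.

\subsection{Solutions with $L\le X^\kappa$}
There are $O(X^{s\kappa+\eta})$ possibilities for $(x_0,a,y,w,n)$. Fix one of them. Let $\mathcal L$ be the set of primes $\ell\equiv1\pmod n$ in $(X^{1/3},X^{1/2}]$ that lie outside $S'$. The quantitative form of Linnik's theorem \cite[Corollary 18.8]{IK} states that $\psi(Y;n,1)\gg Yn^{-3/2}$ once $Y$ exceeds a fixed power of $n$. Hence $|\mathcal L|\gg X^{1/2}n^{-3/2}/\log X$.

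Let $\ell\in\mathcal L$. Since $a\le X^{1/20}$, the polynomial $x_0U^a+y$ has simple roots modulo $\ell$. By Weil's bound \cite[Theorem 11.23]{IK}, the congruence $x_0u^a+y\equiv wz^n\pmod\ell$ is solvable in $z$ for at most
\[
\ell/n+a\sqrt\ell+a\le3\ell/4
\]
classes $u$. The large sieve \cite[Theorem 7.14]{IK} therefore leaves $O(X/|\mathcal L|)$ values of $p$. In total we obtain $O(X^{1/2+s\kappa+O(\eta)})$ primes, which is acceptable.

\subsection{Solutions with $L>X^\kappa$}
Write $y/w=\vartheta u^n$, where $\vartheta$ is an $n$th-power free $S'$-unit and $u\in\Q$. Let $K$ be the splitting field of $U^n-\vartheta$, and let $\zeta\in K$ be a primitive $n$th root of unity. Then $d=[K:\Q]\le n^2$. The discriminants of $U^n-\vartheta$ and $U^n-1$ show that $\log|D_K|\ll_sn^3\log X$.

If $\theta^n=\vartheta$ and $\omega=z/(u\theta)$, then $\omega$ is integral outside $S'$ and
\[
\prod_{j=0}^{n-1}(\omega-\zeta^j)=\omega^n-1=\frac xy.
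\]
Since $p\nmid n\vartheta$, the prime $p$ is unramified in $K$, and each prime ideal above it divides exactly one factor on the left, to the exact power $a$. Choose $\theta$ so that $\omega-1$ is divisible by one of these prime ideals, and put
\[
\gamma_p=\frac{\omega-\zeta}{\omega-1}.
\]
Then $h(\gamma_p)\le2L$. Away from $S'$, the fractional ideal $(\gamma_p)$ equals $\mathfrak a_p^{a}$, where $\mathfrak a_p\ne(1)$ is a product of prime ideals above $p$ with exponents in $\{0,\pm1\}$. We now write $a_p$ for $a$.

Because $y$ is an $S'$-unit, there is a place $v_0\in S'\cup\{\infty\}$ with $\log|x/y|_{v_0}\ge L/s$. Let $\Lambda$ be the power of $2$ with $\Lambda\le L<2\Lambda$, and note that $a_p\le\Lambda$. Sort the primes $p$ according to
\[
n,\quad\vartheta,\quad v_0,\quad\Lambda,\quad\lfloor a_pX^\kappa/\Lambda\rfloor .
\]
By Propositions \ref{prop:n} and \ref{prop:L}, there are at most $X^{\kappa+O(\eta)}$ classes. It therefore suffices to show that each class has fewer than $X^{1/3}$ members.

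Suppose that $\mathcal P$ is a class with $|\mathcal P|\ge X^{1/3}$. Let $V$ be the set of places of $K$ above $S'\cup\{\infty\}$, and fix $v\in V$ above $v_0$. For $p\in\mathcal P$ we have $|\omega|_v^n\ge\frac12e^{\Lambda/s}$ and $\gamma_p-1=(1-\zeta)/(\omega-1)$, whence
\begin{equation}\label{close}
|\gamma_p-1|_v\le8e^{-\Lambda/(sn)}.
\end{equation}

Let $N=C_1n^3$, where the integer $C_1$ will depend only on $s$. For a subset $I\subset\mathcal P$ of size $N$, put $\gamma_I=\prod_{p\in I}\gamma_p$ and $\mathfrak A_I=\prod_{p\in I}\mathfrak a_p$. By Minkowski's theorem there is a nonzero $\pi_I\in\mathfrak A_I$ all of whose conjugates have absolute value at most $(|D_K|^{1/2}\mathrm N\mathfrak A_I)^{1/d}$. Thus $(\pi_I)=\mathfrak A_I\mathfrak c_I$, with $\mathfrak c_I$ integral of norm at most $|D_K|^{1/2}$, and $\log|\pi_I|_{v'}=O(N\log X)$ at each archimedean place $v'$. Sort the subsets $I$ according to:
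\begin{enumerate}
\item the ideal $\mathfrak c_I$;
\item the integers $\lfloor X^\kappa\log|\pi_I|_{v'}\rfloor$, for archimedean $v'$;
\item the integers $\lfloor X^\kappa\Lambda^{-1}\log|\gamma_I|_{v'}\rfloor$, for $v'\in V$;
\item if $v$ lies above a prime $\ell$, the class of $\pi_I$ in $K_v^\times/(1+\ell^2\mathcal O_v)$.
\end{enumerate}
There are at most $\zeta_K(2)|D_K|\le2^d|D_K|$ possibilities in (1). Each integer in (2) or (3) takes at most $X$ values, since $\log|\gamma_I|_{v'}=O(dN\Lambda)$, and there are at most $(s+1)d$ such integers. Once $\mathfrak c_I$ is given, so is the valuation of $\pi_I$ at $v$, and there are at most $X^{2d}$ possibilities in (4). The number of classes is thus at most $X^{C_2n^3}$, with $C_2$ depending only on $s$ and not on $C_1$.

On the other hand, there are at least $(|\mathcal P|/N)^N\ge X^{N/4}$ subsets. Taking $C_1>4C_2$, we find two distinct subsets $I,I'$ in the same class. Choose $p_0\in I\setminus I'$, and put
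\[
a=a_{p_0},\qquad\alpha=\pi_I/\pi_{I'},\qquad\gamma=\gamma_I/\gamma_{I'},\qquad\rho=\gamma\alpha^{-a}.
\]
By (1) and (2), we have $(\alpha)=\mathfrak A_I\mathfrak A_{I'}^{-1}$ and $h(\alpha)\ll N\log X$. By (2) and (3), and since $a\le\Lambda$, we have $\big|\log|\rho|_{v'}\big|\le2\Lambda X^{-\kappa}$ for all $v'\in V$. Away from $S'$,
\[
(\rho)=\prod_{p\in I}\mathfrak a_p^{a_p-a}\prod_{p\in I'}\mathfrak a_p^{a-a_p},\qquad\text{where }|a_p-a|\le\Lambda X^{-\kappa}.
\]
Consequently $h(\rho)\ll N\Lambda X^{-\kappa}\log X$.

At a prime ideal occurring in $\mathfrak a_{p_0}$, the number $\rho$ is a unit and $\alpha$ is not. So $\gamma=\alpha^a\rho\ne1$, and $\alpha,\rho$ are multiplicatively independent unless $\rho$ is a root of unity. By \eqref{close},
\[
-\log|\gamma-1|_v\ge\frac{\Lambda}{2sn}.
\]
If $v\mid\ell$, this inequality and (4) show that $\alpha,\rho\in1+\ell^2\mathcal O_v$. We may therefore apply Lemma \ref{lem:two}. Each of $d$, $N$ and $\log aX$ is at most $X^{O(\eta)}$, and $\Lambda X^{-\kappa}\ge1/2$, so we obtain
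\[
\frac\Lambda{2sn}\le\Lambda X^{-\kappa+O(\eta)}.
\]
This is impossible when $\eta$ is small enough, and Proposition \ref{prop:x} is proved.\qed

\section{The case $p\mid w$}\label{s:w}

When $p$ divides $w$, it occurs only to an exponent below $n$, and the preceding argument is not available. We use Lemma \ref{lem:det} in its place.

\begin{proposition}\label{prop:w}
Uniformly in $S'\supset S_0$, there are $O(X^{1/2+2\eps})$ primes $p\le X$ for which there is a reduced solution for $S'\cup\{p\}$ in which $x,y$ are $S_0$-units and $p\mid w$.
\end{proposition}

\begin{proof}
There are $O(X^{s\kappa})$ pairs $(x,y)$ with $L\le X^\kappa$, and each sum $x+y$ has $O(X^\kappa)$ prime factors. So we may assume that $L>X^\kappa$, and by symmetry that $|y|\ge|x|$. Write $w=w_0p^c$, where $0<c<n$ and $w_0$ is an $S'$-unit, and let $\Lambda$ be the power of $2$ with $\Lambda\le L<2\Lambda$.

Sort the primes $p$ according to $n$, $c$, $w_0$, $\Lambda$, the sign of $x$ and, for each $\ell\in S_0$, the quantities
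\[
\ord_\ell(x)\bmod n,\qquad\lfloor X^\eta\ord_\ell(x)/\Lambda\rfloor,\qquad\lfloor X^\eta\ord_\ell(y)/\Lambda\rfloor .
\]
By Propositions \ref{prop:n} and \ref{prop:L}, there are at most $X^{O(\eta)}$ classes. We show that each class $\mathcal P$ has $O(nX^{1/2+\eps})$ members.

Write $x_p,y_p,z_p$ for the solution attached to $p\in\mathcal P$. Let $Y$ be the greatest common divisor of the $y_p$. Then $\log Y=\log|y_p|+O(\Lambda X^{-\eta})$ for every $p$. Let $x_0$ be the greatest common divisor of the $x_p$, taken with their common sign. Then $x_p=x_0r_p^n$ for positive integers $r_p$, whose least common multiple $R$ satisfies $\log R=O(\Lambda X^{-\eta})$. Put $Z_p=z_pR/r_p$. Multiplying \eqref{red} by $(R/r_p)^n$ gives
\begin{equation}\label{cong}
w_0p^cZ_p^n\equiv x_0R^n\pmod Y.
\end{equation}
The right side is prime to $Y$ and independent of $p$. Since $z_p^2\le2|y_p|$, we have
\[
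Z_p\le X^r,\qquad\text{where }r=\Big\lceil\frac{(1+\eps)\log Y}{2\log X}\Big\rceil .
\]
The numbers $p^cZ_p^n$ are distinct, as we see from their valuations modulo $n$.

Next put
\[
N_0=\Big\lceil\frac{2\log Y}{(1+2\eps)\log X}\Big\rceil,\qquad N=N_0-\lceil\log_2n\rceil,\qquad u_\ell=\Big\lfloor\frac{\ord_\ell Y}{N_0}\Big\rfloor,
\]
and let $Q$ be the product of the $\ell^{u_\ell}$ over those $\ell\in S_0$ with $u_\ell\ge2$. Because $S_0$ is fixed and $N_0\gg X^\kappa/\log X$, we have $Q\asymp X^{1/2+\eps}$. Put $\beta=\log X/\log Q$. As $X\to\infty$, uniformly over the classes,
\[
\beta\to\frac2{1+2\eps},\qquad\sqrt{N/r}\to\frac2{\sqrt{(1+\eps)(1+2\eps)}}.
\]
The second limit exceeds the first. We can therefore fix $m$, depending only on $\eps$, such that $\sqrt{N/r}>\beta+12/m$ for large $X$. The conditions $2m\le r$, $N\le5r$ and $Q\ge6mn$ also hold.

If $|\mathcal P|$ exceeds a sufficiently large constant times $nQ$, there are $J=(m+1)^2$ primes $b_1,\dots,b_J\in\mathcal P$ that are congruent modulo $nQ$, and for which the numbers $Z_i=Z_{b_i}$ are congruent modulo $\prod_{\ell\mid Q}\ell^2$. In each $\Z_\ell$ with $\ell\mid Q$, define
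\[
t_i=\exp\big(n^{-1}\log(b_i/b_1)\big),\qquad\xi_i=t_i^cZ_i/Z_1 .
\]
Then $t_i^n=b_i/b_1$, $t_i\equiv1\pmod{\ell^{u_\ell}}$ and $\xi_i\equiv1\pmod{\ell^2}$. By \eqref{cong},
\[
\ord_\ell(\xi_i-1)=\ord_\ell(\xi_i^n-1)-\ord_\ell n\ge N_0u_\ell-\log_2n\ge Nu_\ell .
\]
All the hypotheses of Lemma \ref{lem:det} are satisfied, but its conclusion is not. Hence $|\mathcal P|\ll nQ$, as required.
\end{proof}

\section{The general equation}\label{s:gen}

\subsection{Proof of Theorem \ref{thm:count}}
Let $T$ be an exceptional set of $k$ primes up to $X$, and take the reduced solution given by Lemma \ref{lem:red}. Either some $p\in T$ divides $xy$, or else $x,y$ are $S_0$-units and some $p\in T$ divides $w$. There are at most $X^{k-1}$ choices for $T\setminus\{p\}$. For each of them, Propositions \ref{prop:x} and \ref{prop:w}, with $S'=S_0\cup(T\setminus\{p\})$, leave $O(X^{1/2+2\eps})$ choices for $p$. As $\eps$ is arbitrary, the upper bound follows. Every estimate that we have used is effective.

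For the lower bound, we use Perelli's theorem \cite{Per} that the Hardy--Littlewood formula for the number of Goldbach representations holds for almost all even values of a given polynomial. In particular, for almost all $z$, the number $4z^2$ has $\gg z^2/(\log z)^2$ representations as a sum of two primes. So there are $\gg X^{3/2}(\log X)^{-2}$ pairs of distinct primes $p,q\le X$, outside $S_0$, whose sum is a square. Every set $T$ containing such a pair is exceptional. Adding $k-2$ arbitrary primes, we obtain $\gg X^{k-1/2}(\log X)^{-k}$ exceptional sets, each of them at most $\binom k2$ times.\qed

\subsection{The case $S\supset\{3,5,7\}$}
Taking $S_0=\{3,5,7\}$ and inserting the list from \cite[Theorem 7.2]{BB}, we arrive at the following extension of that theorem.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $\eps>0$. For all but $O_{k,\eps}(X^{k-1/2+\eps})$ sets $T$ of $k$ primes in $(7,X]$, the primitive solutions of \eqref{enn} with $S=\{3,5,7\}\cup T$ and $x>|y|$ are exactly those for which $(x,y)$ is one of
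\[
\begin{array}{l}
(3,1),\ (5,-1),\ (5,3),\ (7,-3),\ (7,1),\ (9,-5),\ (9,-1),\ (9,7),\ (15,-7),\\
(15,1),\ (21,-5),\ (21,15),\ (25,-21),\ (25,-9),\ (25,7),\ (27,5),\ (35,-27),\\
(35,-3),\ (35,1),\ (49,-45),\ (49,15),\ (63,1),\ (81,-49),\ (105,-5),\\
(125,3),\ (135,-35),\ (135,-7),\ (147,-3),\ (175,21),\ (175,81),\\
(189,-125),\ (189,7),\ (225,-9),\ (343,-243),\ (375,-343),\ (405,-5),\\
(441,-225),\ (625,-49),\ (675,1),\ (729,-245),\ (1029,-5),\ (1225,-225),\\
(1323,-27),\ (1875,-147),\ (3375,2401),\ (3969,-1225),\ (3969,-125),\\
(9375,1029),\ (10125,-125),\ (15625,-1701),\ (50625,-3969),\ (59535,1),\\
(540225,-2401),\ (688905,-5),\ (4782969,4375),\ (24310125,-10125).
\end{array}
\]
For $k\ge2$, the exponent $k-1/2$ cannot be lowered.
\end{theorem}

The solution for $\{2,3\}$ in \cite[Theorem 7.1]{BB} extends in the same way. Taking $S_0$ empty shows that, for almost all sets $S$ of $k$ primes, no sum of two $S$-units is a nonzero perfect power. Finally, the result can be iterated.

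\begin{corollary}\label{cor:inf}
There is an infinite set of primes $S\supset\{3,5,7\}$ for which the primitive solutions of \eqref{enn} with $x>|y|$ are exactly those listed in Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:count} with $k=1$, any finite set of primes can be enlarged by one prime without creating a primitive solution. Do this repeatedly, starting from $\{3,5,7\}$, and take the union. Each solution involves only finitely many primes.
\end{proof}

\end{document}
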